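\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Convergence rates for the Allen-Cahn equation]{Convergence rates of the Allen-Cahn equation to mean curvature flow from a pointwise identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a simpler proof of the theorem of Fischer, Laux, and Simon that well-prepared solutions of the Allen-Cahn equation converge to a smooth mean curvature flow at the rate $\eps$ in $L^1$. We write the relative entropy density as a sum of three nonnegative terms and differentiate it along a vector field that transports the distance to the interface exactly. The chain rule gives a pointwise identity with only two error terms, and the theorem follows from one application of Gronwall's lemma. No barriers, spectral estimates, or diffuse normals and curvatures are needed.
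\end{abstract}

\maketitle

\section{Introduction}

The Allen-Cahn equation
\begin{align}
\label{AllenCahn}
\partial_t u_\eps = \Delta u_\eps - \frac{1}{\eps^2} W'(u_\eps)
\end{align}
with a double-well potential $W$ produces transition layers of width $\eps$, which move by mean curvature in the limit $\eps\to0$. This was shown for radial solutions in \cite{BronsardKohn}, in the level-set framework in \cite{ESS}, and in the framework of Brakke flows in \cite{Ilmanen}. As long as the limiting flow is smooth, three methods give a rate of convergence. The first combines an asymptotic expansion with a spectral estimate for the linearized operator \cite{ChenSpectrum,DeMottoniSchatzman}. The second encloses $u_\eps$ between suitably tuned sub- and supersolutions \cite{AHM,BellettiniPaolini,ChenGeneration}; it gives pointwise information, but depends on the comparison principle. The third is the relative entropy method of Fischer, Laux, and Simon \cite{FLS}, which uses the gradient-flow structure of \eqref{AllenCahn} with respect to the energy
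\begin{align*}
\int_\Rd \frac{\eps}{2}|\nabla u_\eps|^2+\frac1\eps W(u_\eps)\dx.
\end{align*}
It has since been carried over to boundary contact \cite{HenselMoser}, two-phase fluids \cite{HenselLiu}, volume constraints \cite{KroemerLaux}, and systems \cite{FischerMarveggio,Wang}.

The purpose of this note is to reduce the main result of \cite{FLS}, which reads as follows, to one short computation.

\begin{theorem}
\label{ThmRate}
Let $d\in\mathbb{N}$, and let $I(t)=\partial\Omega(t)\subset\Rd$, $t\in[0,T]$, be a smooth mean curvature flow of compact hypersurfaces. Denote by $s(\cdot,t)$ the signed distance to $I(t)$, positive in $\Omega(t)$, and set $\chi(\cdot,t):=1$ in $\Omega(t)$ and $\chi(\cdot,t):=-1$ elsewhere. Let the potential $W$ and its profile $\theta$ be as specified below. For $0<\eps\leq1$, let $u_\eps$ be the bounded solution of \eqref{AllenCahn} with $u_\eps(\cdot,0)=\theta(s(\cdot,0)/\eps)$, and put $\psi_\eps:=\int_0^{u_\eps}\sqrt{2W(y)}\dy$. Then
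\begin{align}
\label{Rate}
\sup_{t\in[0,T]}\|\psi_\eps(\cdot,t)-\chi(\cdot,t)\|_{L^1(\Rd)}\leq C\eps,
\end{align}
where $C$ depends only on $d$, $T$, $W$, and $(I(t))_{t\in[0,T]}$.
\end{theorem}

\begin{remark}
The proof applies to all initial data with values in $[-1,1]$ for which the functional $\cE$ defined in \eqref{DefEntropy} satisfies $\cE(0)\leq C\eps^2$. An upper bound on $\eps$ is implicit in \cite{FLS}: for $\eps\to\infty$, the left-hand side of \eqref{Rate} grows at least like $\eps^d$.
\end{remark}

Our hypotheses on the potential are those of \cite{FLS}. Thus $W\in C^2(\R)$ is even, $W(\pm1)=0$, $W(y)\geq c\,(1-|y|)^2$, and $g:=\sqrt{2W}$ has integral $2$ over $[-1,1]$. It follows that $g\in C^1([-1,1])$, that $gg'=W'$, and that $g(y)$ is comparable to $1-|y|$ on $[-1,1]$. The profile is the solution of $\theta'=g(\theta)$, $\theta(0)=0$, and therefore
\begin{align}
\label{Decay}
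1-|\theta(y)|+\theta'(y)\leq C\exp(-c|y|).
\end{align}

The argument in \cite{FLS} splits the relative entropy into a lack of equipartition and a tilt of the diffuse normal $\nabla u_\eps/|\nabla u_\eps|$. It then requires four coercivity estimates, approximate transport equations for an extension of the normal of $I$, a stress-energy identity, and an eight-line evolution formula whose terms are estimated in turn. A second Gronwall argument and a slicing argument lead to \eqref{Rate}.

We avoid all of these steps by two choices. First, we work with the vector
\[
q=\eps\nabla u_\eps-g(u_\eps)\nabla\rho,
\]
where $\rho$ is a truncation of $s$, and never separate it into length and direction. Second, we differentiate along a field $B$ that transports $\rho$ exactly. If $u_\eps$ were also transported by $B$, then $q$ would merely be deformed by $\nabla B$, and the other parts of the entropy density would not change at all. The deviation of $u_\eps$ from being transported is paid for by the dissipation. Since the same $\rho$ serves as the weight in the volume error, that error is handled in the same computation. As in \cite{FLS}, the maximum principle enters only through the bound $|u_\eps|\leq1$.

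The two parts of our functional, the relative entropy and the weighted volume error, are due to \cite{FLS}, as is the idea of extending the velocity of the interface. A Gronwall inequality for their sum appears in \cite[Proposition~2]{KroemerLaux}, where the parts are differentiated separately, and advective derivatives are used for the volume error in \cite{HenselLiu}. Completing the square goes back to Modica and Mortola \cite{ModicaMortola} and Bogomol'nyi \cite{Bogomolnyi}; related squares serve as coercivity estimates in \cite{FischerMarveggio}. Our contribution is the identity of Lemma~\ref{LemIdentity} and its derivation, which we have not found in the literature. No result of these papers is used below.

\section{The Relative Entropy and its Gronwall Estimate}

From now on we write $u$, $\psi$, $g$, $g'$, $W$, $W'$ for $u_\eps$, $\psi_\eps$, $g(u_\eps)$, and so on. The constants $c,C>0$ may change from line to line and depend only on $d$, $T$, $W$, and the flow.

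\subsection{Transporting the distance to the interface}

Fix $r>0$ such that $s$ is smooth on $\{|s|\leq2r\}$. Motion by mean curvature means that $\partial_ts=\Delta s$ on $\{s=0\}$, and hence
\begin{align}
\label{MCF}
|\partial_ts-\Delta s|\leq C|s|\qquad\text{on }\{|s|\leq r\}.
\end{align}
Let $\eta\in C^1(\R;[0,1])$ vanish outside $[-r,r]$ and satisfy
\[
\eta(0)=1,\qquad 1-\eta(y)\geq c\min\{y^2,1\},\qquad |\eta'(y)|\leq C|y|;
\]
an example is $\eta(y)=(1-y^2/r^2)_+^2$. With a cutoff $\zeta\in C_c^\infty((-2r,2r))$ equal to $1$ on $[-r,r]$, we define
\begin{align*}
\rho:=\int_0^s\eta(y)\dy,\qquad B:=-\zeta(s)\,\partial_ts\,\nabla s,\qquad D_t:=\partial_t+B\cdot\nabla.
\end{align*}
The field $B$ is smooth and compactly supported. The function $\rho$ has the sign of $s$, and $|\rho|$ is comparable to $\min\{|s|,1\}$. Moreover,
\begin{subequations}
\begin{gather}
\label{Transport}
D_t\rho=0,\qquad D_t|\nabla\rho|^2=0,
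\\
\label{Geometry}
\rho^2\leq C(1-|\nabla\rho|^2),\qquad|\partial_t\rho-\Delta\rho|\leq C|\rho|.
\end{gather}
\end{subequations}
Indeed, $\rho$ and $|\nabla\rho|^2=\eta(s)^2$ are functions of $s$ that are locally constant on $\{|s|>r\}$, while $D_ts=0$ on $\{|s|\leq r\}$ because $|\nabla s|=1$. This gives \eqref{Transport}. The bounds \eqref{Geometry} follow from the properties of $\eta$, from \eqref{MCF}, and from $\partial_t\rho-\Delta\rho=\eta(s)(\partial_ts-\Delta s)-\eta'(s)$.

\subsection{The relative entropy as a sum of nonnegative terms}

For $|u|\leq1$ we set $q:=\eps\nabla u-g\nabla\rho$ and
\begin{align}
\label{DefEntropy}
e:=\frac{1}{2\eps}|q|^2+\frac1\eps(1-|\nabla\rho|^2)W+\rho\,(\chi-\psi),
\qquad
\cE(t):=\int_\Rd e(x,t)\dx.
\end{align}
The first two terms add up to $\frac\eps2|\nabla u|^2+\frac1\eps W-\nabla\rho\cdot\nabla\psi$, the density used in \cite{FLS}. The third equals $|\rho|\,|\psi-\chi|$, since $|\psi|\leq1$. All three are nonnegative, so \eqref{Geometry} gives
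\begin{align}
\label{Coercive}
|q|^2+\rho^2g^2\leq C\eps\,e.
\end{align}

\begin{theorem}
\label{ThmGronwall}
Let $u$ be the bounded solution of \eqref{AllenCahn} for initial data with $|u(\cdot,0)|\leq1$ and $\cE(0)<\infty$. Then $\cE$ is continuous on $[0,T]$, and on $(0,T]$ we have
\begin{align}
\label{Gronwall}
\frac{d}{dt}\cE+\frac34\int_\Rd\eps\,|D_tu|^2\dx\leq C\cE.
\end{align}
\end{theorem}

We use only the following standard qualitative facts about $u$. As $|\psi-\chi|$ is comparable to $|u-\chi|^2$, the assumption $\cE(0)<\infty$ says that $u-\chi$ and $\nabla u$ lie in $L^2(\Rd)$ at time $0$. For such data $|u|\leq1$ at all times, and
\[
u-\chi,\ \nabla u\in C([0,T];L^2(\Rd)),\qquad\partial_tu,\ \nabla u\in C((0,T];H^1(\Rd));
\]
see \cite[Chapter~3]{Henry}, applied after subtracting from $u$ a fixed smooth function that equals $\chi$ outside a large ball. This gives the continuity of $\cE$ and justifies the differentiations and integrations below.

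\subsection{Time evolution of the density}

\begin{lemma}
\label{LemIdentity}
With $R:=B\cdot q-g\,(\partial_t\rho-\Delta\rho+\rho)$, we have almost everywhere
\begin{align}
\label{Identity}
D_te+\eps|D_tu|^2=\nabla\cdot(q\,D_tu)+R\,D_tu-\frac1\eps\,q\cdot(\nabla B)q.
\end{align}
\end{lemma}

\begin{proof}
We apply the rule $D_t\nabla f=\nabla D_tf-(\nabla B)^Tq_f$, where $q_f=\nabla f$, to $f=u$ and $f=\rho$. Since $D_t\rho=0$, this yields
\[
D_tq=\eps\nabla D_tu-g'\,D_tu\,\nabla\rho-(\nabla B)^Tq.
\]
By \eqref{Transport}, $D_t$ annihilates $|\nabla\rho|^2$, $\rho$, and $\rho\chi=|\rho|$. Therefore
\[
D_te=q\cdot\nabla D_tu+A\,D_tu-\frac1\eps\,q\cdot(\nabla B)q,
\]
where
\begin{align*}
A&:=-\frac1\eps g'\,q\cdot\nabla\rho+\frac1\eps(1-|\nabla\rho|^2)W'-g\rho
\\
&\phantom{:}=\frac1\eps W'-g'\,\nabla u\cdot\nabla\rho-g\rho
\\
&\phantom{:}=\nabla\cdot q-\eps\,\partial_tu+g\,(\Delta\rho-\rho).
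\end{align*}
Here the second line uses $gg'=W'$. The third uses the equation \eqref{AllenCahn} and $\nabla\cdot q=\eps\Delta u-g'\,\nabla u\cdot\nabla\rho-g\Delta\rho$. Finally, $\eps\nabla u=q+g\nabla\rho$ and $B\cdot\nabla\rho=-\partial_t\rho$ give
\begin{align}
\label{TimeDerivative}
\eps\,\partial_tu=\eps D_tu-B\cdot q+g\,\partial_t\rho.
\end{align}
Thus $A=\nabla\cdot q-\eps D_tu+R$, which is \eqref{Identity}.
\end{proof}

\subsection{Proof of the Gronwall estimate}

\begin{proof}[Proof of Theorem~\ref{ThmGronwall}]
By \eqref{Geometry} and \eqref{Coercive}, both $R^2$ and $|q\cdot(\nabla B)q|$ are at most $C\eps\,e$. Since $R\,D_tu\leq\frac\eps4|D_tu|^2+\frac1\eps R^2$, the identity \eqref{Identity} implies
\[
D_te+\frac34\,\eps|D_tu|^2\leq\nabla\cdot(q\,D_tu)+Ce.
\]
We integrate over $\Rd$ and use $\int D_te\dx=\frac{d}{dt}\cE-\int(\nabla\cdot B)\,e\dx$ to obtain \eqref{Gronwall}.
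\end{proof}

\section{Estimate for the Error in $L^1$}

\begin{proof}[Proof of Theorem~\ref{ThmRate}]
As the interfaces are smooth and compact, we have
\begin{align}
\label{Tube}
\big|\{|s(\cdot,t)|\leq h\}\big|\leq C(h+h^d)\qquad\text{for all }h>0,\ t\in[0,T].
\end{align}

\emph{Step 1: The relative entropy is of order $\eps^2$.}
At time $0$ we have $g=\theta'(s/\eps)$ and $q=g\,(1-\eta(s))\nabla s$ almost everywhere. Using $1-\eta(s)\leq Cs^2$, $|\rho|\leq|s|$, and \eqref{Decay}, we find
\begin{align*}
e(\cdot,0)&=\frac1\eps(1-\eta(s))\,\theta'(s/\eps)^2+|\rho|\,|\psi-\chi|
\\
&\leq C\Big(\frac{s^2}{\eps}+|s|\Big)\exp\Big(-\frac{c|s|}{\eps}\Big)
\leq C\eps\exp\Big(-\frac{c|s|}{2\eps}\Big).
\end{align*}
Summing over the layers $\{(k-1)\eps\leq|s|<k\eps\}$, $k\geq1$, and using \eqref{Tube} and $\eps\leq1$, we get $\cE(0)\leq C\eps^2$. By Theorem~\ref{ThmGronwall} and Gronwall's lemma, $\cE(t)\leq C\eps^2$ for all $t\in[0,T]$.

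\emph{Step 2: Removing the weight.}
We have $|\psi-\chi|\leq2$ everywhere and $|\rho|\geq c\eps$ on $\{|s|>\eps\}$. Hence, at each time $t\in[0,T]$,
\[
\int_\Rd|\psi-\chi|\dx\leq2\big|\{|s|\leq\eps\}\big|+\frac{C}{\eps}\int_\Rd|\rho|\,|\psi-\chi|\dx\leq C\eps+\frac C\eps\,\cE(t)\leq C\eps.
\qedhere
\]
\end{proof}

The proof is now complete. We close by noting that it also contains the intermediate estimate of \cite{FLS}.

\begin{remark}
\normalfont
Let $e_0$ be the sum of the first two terms in \eqref{DefEntropy}, so that $E:=\int e_0\dx$ is the relative entropy of \cite{FLS} for the field $\xi=\nabla\rho$. Omitting the third term only replaces $R$ by $R_0:=R+g\rho$ in \eqref{Identity}, and \eqref{Coercive} holds with $e_0$ in place of $e$. Hence \eqref{Gronwall} holds for $E$ as well.

Let $n$ be a unit vector with $\nabla u=|\nabla u|\,n$, put $H_\eps:=-\eps\,\partial_tu\,n$, and let $H_I$ be the bounded Lipschitz extension of the mean curvature vector used in \cite{FLS}. Then $|H_I-B|\leq C|\rho|$, because $H_I=B$ on the interface. By \eqref{TimeDerivative} and the definition of $D_t$,
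\begin{align*}
n\cdot H_\eps+g\,\nabla\cdot\xi&=-\eps D_tu+R_0,
\\
H_\eps-\eps|\nabla u|\,B&=-\eps\,(D_tu)\,n-\eps|\nabla u|\,\big(B-(B\cdot n)n\big).
\end{align*}
As $B\wedge\nabla\rho=0$, the last term has length $|B\wedge\eps\nabla u|=|B\wedge q|$. Moreover, $\eps|\nabla u|\,|H_I-B|\leq C|\rho|(|q|+g)$. Both $|n\cdot H_\eps+g\,\nabla\cdot\xi|$ and $\big|H_\eps-\eps|\nabla u|H_I\big|$ are therefore at most $\eps|D_tu|+C\sqrt{\eps e_0}$. With $(a+b)^2\leq\frac32a^2+3b^2$ we arrive at
\[
\frac{d}{dt}E+\frac1{4\eps}\int_\Rd\big|H_\eps-\eps|\nabla u|H_I\big|^2+\big|n\cdot H_\eps+g\,\nabla\cdot\xi\big|^2\dx\leq CE,
\]
which is \cite[Theorem~3]{FLS}. Smallness of $E(0)$ alone does not imply \eqref{Rate}, as the example $u\equiv-1$ shows. This is why the condition on general initial data in the introduction is stated in terms of $\cE(0)$.
\end{remark}

\end{document}
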